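\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PP{\mathcal P}
\newcommand\eps{\varepsilon}

\title{The exact average degree threshold for independent transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groenland, Kaiser, Treffers and Wales showed that the block average degree at which a vertex partition into blocks of size at least $t$ can first fail to have an independent transversal is $(\frac14+o(1))t$. We prove that it is exactly $\frac1t\lfloor t^2/4\rfloor+1$ for every $t$. We also address their question about the number of blocks: for block average degree $(\frac14+\eps)t$ and large $t$, the smallest examples have $\exp\big((\frac\pi2+o(1))\eps^{-1/2}\log\frac1\eps\big)$ blocks as $\eps\to0$. For forests the number of blocks grows as a power of $t$, and we determine the exponent for all but a discrete set of values of $\eps$. Finally, we settle another of their problems by showing that blocks of size $\Delta+O(\log\Delta)$ guarantee an independent transversal in every graph of maximum degree $\Delta$ without $4$-cycles.
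\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

All graphs are finite and simple, and logarithms are natural. Consider a graph $G$ together with a partition $\PP$ of $V(G)$, whose members we call \emph{blocks}. The partition is \emph{$t$-thick} if no block has fewer than $t$ vertices. An \emph{independent transversal} of $\PP$ is a choice of one vertex from every block with no two chosen vertices adjacent.

The problem of how thick $\PP$ must be in terms of the maximum degree $\Delta(G)$ was studied by Bollob\'as, Erd\H{o}s and Szemer\'edi~\cite{BES75} and solved by Haxell.

\begin{theorem}[\cite{H01}]\label{t:haxell}
If $t\geq2\Delta(G)$, then every $t$-thick partition of $V(G)$ has an independent transversal.
\end{theorem}

This bound is exact for every value of the maximum degree~\cite{ST06}, and the best bound for each fixed number of blocks is known as well~\cite{HS06,ST06}.

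The average degree version has so far been understood only to first order. Write $d(B)$ for the number of edges leaving a block $B$, and let
\[
b(G,\PP)=\max_{B\in\PP}\frac{d(B)}{|B|}
\]
be the \emph{maximum block average degree}. Wanless and Wood~\cite{WW22} proved that a $t$-thick partition with $b(G,\PP)\leq\frac t4$ has at least $(\frac t2)^{|\PP|}$ independent transversals; see also~\cite{DEKO21,KK22}. Groenland, Kaiser, Treffers and Wales then showed that the constant $\frac14$ is the right one.

\begin{theorem}[\cite{GKTW23}, Theorem 3]\label{t:gktw}
Given $\eps>0$, for every large enough $t$ some forest $F$ has a $t$-thick partition $\PP$ with $b(F,\PP)\leq(\frac14+\eps)t$ and no independent transversal.
\end{theorem}

Since then, Haxell and Wdowinski~\cite{HW24a} have characterised the pairs $(\alpha,\beta)$ for which $\Delta(G)\leq\alpha t$ and $b(G,\PP)\leq\beta t$ together force an independent transversal. If the maximum degree is unrestricted, their condition is again $b(G,\PP)\leq\frac t4$. Song and Wang~\cite{SW26} have found hypergraph analogues of Theorem~\ref{t:gktw} with small maximum degree.

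We sharpen Theorem~\ref{t:gktw} in two ways. First, we find the exact threshold.

\begin{theorem}\label{t:exact}
Let $t$ be a positive integer. Every $t$-thick partition $\PP$ of the vertices of a graph $G$ with
\[
b(G,\PP)<\frac1t\left\lfloor\frac{t^2}4\right\rfloor+1
\]
has an independent transversal. There is a forest with a $t$-thick partition for which equality holds and no independent transversal exists.
\end{theorem}

The extremal forest is the one described in~\cite[Remark 5]{GKTW23}. The new assertion is that no graph does better, even by one edge per block.

Second, we find how the threshold depends on the number of blocks, which was asked in~\cite[Section 5.4]{GKTW23}. For $n\geq2$, let $\beta(n,t)$ be the minimum of $b(G,\PP)/t$ over all graphs $G$ and all $t$-thick partitions $\PP$ of $V(G)$ that have at most $n$ blocks and no independent transversal.

\begin{theorem}\label{t:blocks}
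As $n\to\infty$, uniformly in $t$,
\[
(\pi^2-o(1))\left(\frac{\log\log n}{\log n}\right)^2
\leq\beta(n,t)-\frac14\leq
(\pi^2+o(1))\left(\frac{\log\log n}{\log n}\right)^2+\frac1t.
\]
\end{theorem}

Theorem~\ref{t:exact} gives $\beta(n,t)-\frac14\geq\frac1t-\frac1{4t^2}$, so both terms of the upper bound are needed. In the language of Theorem~\ref{t:gktw}, if $\eps\to0$ and $t\geq\eps^{-2}$, then the smallest graphs with $b(G,\PP)\leq(\frac14+\eps)t$ and no independent transversal have
\[
\exp\left(\Big(\frac\pi2+o(1)\Big)\frac{\log(1/\eps)}{\sqrt\eps}\right)
\]
blocks. In contrast, $O(1/\eps)$ blocks suffice for maximum degree $(\frac12+\eps)t$~\cite{ST06}.

For forests, the number of blocks has to grow with $t$. Put $\beta_0=\infty$ and
\[
\beta_k=\frac1{4\cos^2\frac{\pi}{k+2}}\qquad(k\geq1),
\]
so that $\beta_1,\beta_2,\ldots=1,\frac12,\frac{3-\sqrt5}2,\frac13,\ldots$ decreases to $\frac14$.

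\begin{theorem}\label{t:forests}
Fix $k\geq1$ and $\beta$ with $\beta_k<\beta<\beta_{k-1}$. Among all forests $F$ and $t$-thick partitions $\PP$ with $b(F,\PP)\leq\beta t$ and no independent transversal, the minimum of $|\PP|$ is $\Theta(t^k)$ as $t\to\infty$.
\end{theorem}

The forests in Theorem~\ref{t:gktw} have maximum degree $t$. Problem 14 of~\cite{GKTW23} asks whether this can be lowered to $(1-\delta)t$, for a fixed $\delta>0$, in graphs without $4$-cycles. Our last result shows that it cannot, whatever the block average degree.

\begin{theorem}\label{t:codegree}
There is an absolute constant $C$ with the following property. Let $\Delta\geq2$ and $c\geq1$, and let $G$ be a graph of maximum degree at most $\Delta$ in which any two distinct vertices have at most $c$ common neighbours. If $t\geq\Delta+Cc\log\Delta$, then every $t$-thick partition of $V(G)$ has an independent transversal.
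\end{theorem}

It was known that $t\geq\Delta+1$ suffices for chordal graphs~\cite{ABZ02}, and that excluding complete bipartite subgraphs allows some reduction of the bound $2\Delta$~\cite{AHHS15,HW24a}. Loh and Sudakov~\cite{LS07} obtained $(1+o(1))\Delta$ when each vertex has $o(\Delta)$ neighbours in each block. Theorem~\ref{t:codegree} makes no such assumption on the partition.

Section~\ref{sec:exact} contains the construction, the topological tools and the proof of Theorem~\ref{t:exact}. Theorems~\ref{t:blocks} and~\ref{t:forests} are proved in Section~\ref{sec:blocks}, and Theorem~\ref{t:codegree} in Section~\ref{sec:codegree}. Section~\ref{sec:concl} lists some questions that remain open.

\section{The exact threshold}
\label{sec:exact}

Call a $t$-thick partition \emph{normalised} if each block is an independent set of size exactly $t$. When looking for an independent transversal we may assume this. Indeed, delete all edges inside blocks, and then keep only $t$ vertices of smallest degree in each block. This does not increase $b(G,\PP)$, and an independent transversal of the resulting subgraph is also one of $G$. For $S\subseteq\PP$, we write $G_S$ for the subgraph induced by $\bigcup S$, and $S-B$ for $S\setminus\{B\}$.

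\subsection{The construction}
\label{subsec:constr}
We use the construction of~\cite{GKTW23} with one change: several vertices may share a copy of the previous graph. The parameters are positive integers $t,m,k$ and integers $t=a_0\geq a_1\geq\dots\geq a_k=0$. Each graph $F_j$ below has blocks of size $t$, one of which is its \emph{root}. The root consists of $a_j$ \emph{light} and $t-a_j$ \emph{heavy} vertices.
\begin{itemize}
\item $F_0$ is a single block with no edges.
\item For $1\leq j\leq k$, take a new root and split its heavy vertices into at most $m$ groups of size at most $\lceil t/m\rceil$. For each group, add a new copy of $F_{j-1}$ and join every vertex of the group to every light vertex in the root of that copy. The result is $F_j$.
\end{itemize}
By induction on $j$, any independent transversal of $F_j$ uses a light vertex of the root. Hence $F_k$ has no independent transversal. It has at most $1+m+\dots+m^k$ blocks, which is at most $2m^k$ if $m\geq2$. If $m=t$, it is a disjoint union of stars. Every block $B$ of $F_k$ is the root of a copy of some $F_j$, and then
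\begin{equation}\label{eq:degree}
d(B)\leq(t-a_j)a_{j-1}+a_j\lceil t/m\rceil,
\end{equation}
where the first term is read as $0$ for $j=0$.

\subsection{Connectivity}
Let $I(H)$ be the simplicial complex of independent sets of a graph $H$, including the empty set. We use reduced homology over $\mathbb F_2$. Let $\eta(H)$ be the least $i\geq0$ with $\widetilde H_{i-1}(I(H))\neq0$, or $\infty$ if there is none. The graph with no vertices has $\eta=0$. If $H$ has an isolated vertex, then $I(H)$ is a cone and $\eta(H)=\infty$.

The next lemma is the topological Hall theorem of Aharoni and Haxell~\cite{AH00} and Meshulam~\cite{M01,M03}. It is usually stated with $H_S=G_S$. The standard proof gives the extra freedom that we need in Section~\ref{sec:blocks}.

\begin{lemma}\label{l:hall}
For each nonempty $S\subseteq\PP$, let $H_S$ be an induced subgraph of $G_S$ with $\eta(H_S)\geq|S|$. Suppose that $H_S\subseteq H_{S'}$ whenever $S\subseteq S'$. Then $\PP$ has an independent transversal.
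\end{lemma}

\begin{proof}
Let $\xi_\emptyset$ be the empty face. For nonempty $S$, in order of size, we choose an $(|S|-1)$-chain $\xi_S$ of $I(H_S)$ with
\[
\partial\xi_S=\sum_{B\in S}\xi_{S-B}.
\]
The right-hand side is a chain of $I(H_S)$ by monotonicity. It is a cycle, since each $\xi_{S-B-B'}$ occurs twice in its boundary. So $\xi_S$ exists because $\eta(H_S)\geq|S|$.

Sending each vertex to its block induces a chain map $\rho$ from $I(G)$ to the full simplex on $\PP$. We claim that $\rho(\xi_S)$ is the face $S$. This holds for $S=\emptyset$. Otherwise $\rho(\xi_S)$ is either $S$ or $0$, and by induction its boundary is $\sum_{B\in S}(S-B)\neq0$. Thus some face of $\xi_\PP$ is mapped bijectively onto $\PP$, and this face is an independent transversal.
\end{proof}

For an edge $e=xy$ of $H$, let $H*e$ be obtained by deleting all vertices of $N(x)\cup N(y)$, which include $x$ and $y$. Meshulam~\cite{M03} showed that
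\begin{equation}\label{eq:meshulam}
\eta(H)\geq\min\{\eta(H-e),\ \eta(H*e)+1\}.
\end{equation}
Indeed, the faces of $I(H-e)$ outside $I(H)$ are the sets $\{x,y\}\cup A$ with $A\in I(H*e)$, so there is an exact sequence
$\widetilde H_{i-1}(I(H*e))\to\widetilde H_i(I(H))\to\widetilde H_i(I(H-e))$.
We apply \eqref{eq:meshulam} in the following form.

\begin{lemma}\label{l:potential}
Let $\kappa>0$, and let $\Phi$ be a real function on a class of graphs closed under taking subgraphs. Suppose that $\Phi$ vanishes on the graph with no vertices and does not decrease when an edge is deleted. Suppose also that every nonempty $H$ in the class without isolated vertices has an edge $e$ with $\Phi(H)-\Phi(H*e)\leq\kappa$. Then $\Phi(H)\leq\kappa\,\eta(H)$ throughout the class.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|+|E(H)|$. The claim is clear if $H$ has no vertices or has an isolated vertex. Otherwise, applying \eqref{eq:meshulam} to the given edge yields
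$\kappa\,\eta(H)\geq\min\{\Phi(H-e),\Phi(H*e)+\kappa\}\geq\Phi(H)$.
\end{proof}

The first inequality below is due to Haxell and Wdowinski~\cite{HW24a}, as is the choice of edge in the proof. The second is well known.

\begin{lemma}\label{l:hw}
If $d>0$ is real and $H$ has maximum degree at most $d$, then
\[
d|V(H)|-|E(H)|\leq d^2\eta(H)\qquad\text{and}\qquad|V(H)|-|E(H)|\leq\eta(H).
\]
\end{lemma}

\begin{proof}
We check the last hypothesis of Lemma~\ref{l:potential} for both left-hand sides. Choose an edge $xy$ for which $W=N(x)\cup N(y)$ is smallest. Put $p=|N(x)|$ and $q=|W|-p$, so that $1\leq p,q\leq d$. By minimality, each vertex of $N(x)$ has at least $q$ neighbours outside $N(x)$. Hence at least $pq$ edges meet $W$. Deleting $W$ therefore lowers the two left-hand sides by at most
\[
d(p+q)-pq=d^2-(d-p)(d-q)\leq d^2
\]
and $p+q-pq=1-(p-1)(q-1)\leq1$, respectively.
\end{proof}

\subsection{Analysis}
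Both inequalities of Lemma~\ref{l:hw} are tight for the star $K_{1,d}$. In their sum a vertex of degree $d+1$ would count for nothing, so the vertices of degree greater than $d$ can be discarded at no cost.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
Let $d=\lceil t/2\rceil$, so that $d(t-d)=\lfloor t^2/4\rfloor$. For the first statement, assume that $\PP$ is normalised. Since $d(B)$ is an integer, every block satisfies $d(B)\leq d(t-d)+t-1$, and so
\[
\sum_{v\in B}(d+1-\deg_Gv)=t(d+1)-d(B)\geq d^2+1.
\]
Let $H_S$ be the subgraph of $G_S$ induced by the vertices $v$ with $\deg_Gv\leq d$. Adding the inequalities of Lemma~\ref{l:hw} gives
\begin{align*}
(d^2+1)\eta(H_S)&\geq\sum_{v\in V(H_S)}(d+1-\deg_{H_S}v)\\
&\geq\sum_{v\in V(G_S)}(d+1-\deg_Gv)\geq(d^2+1)|S|.
\end{align*}
Lemma~\ref{l:hall} now provides an independent transversal.

For the second statement, use the construction with $k=m=t$ and $a_j=t-j$. By \eqref{eq:degree}, each block of the forest $F_t$ has
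\[
d(B)\leq(t-a_j)(a_j+1)+a_j=a_j(t-a_j)+t\leq\lfloor t^2/4\rfloor+t.
\]
As there is no independent transversal, the first statement shows that some block attains this bound.
\end{proof}

\begin{remark}
In single-conflict colouring~\cite{DEKO21}, each edge of a multigraph forbids one pair of colours on its ends. Colourings with $t$ colours are then independent transversals of the blocks $\{v\}\times\{1,\dots,t\}$. By Theorem~\ref{t:exact}, the largest single-conflict chromatic number of a loopless multigraph of maximum degree at most $D$ is the least $t$ with $\lfloor t^2/4\rfloor+t>D$, namely $\lceil2\sqrt{D+2}\,\rceil-2$.
\end{remark}

\section{Bounding the number of blocks}
\label{sec:blocks}

In this section we prove Theorems~\ref{t:blocks} and~\ref{t:forests}, starting with the examples.

\subsection{Examples with few blocks}
It was observed in~\cite{GKTW23} that the construction is governed by a M\"obius transformation conjugate to a rotation. We take our parameters from an explicit orbit. The resulting constants $\beta_k$ also arise for paths in Nagy's work on the multipartite Tur\'an problem~\cite{N11}.

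Given $k\geq1$, let $\theta=\pi/(k+2)$ and
\[
\alpha_j=\frac{1+\tan\theta\cot((j+1)\theta)}2=\frac{\sin((j+2)\theta)}{2\cos\theta\sin((j+1)\theta)}\qquad(0\leq j\leq k).
\]
Since $1-\alpha_j=\sin(j\theta)/\big(2\cos\theta\sin((j+1)\theta)\big)$, we have
\begin{equation}\label{eq:orbit}
1=\alpha_0>\alpha_1>\dots>\alpha_k=0,\qquad(1-\alpha_j)\alpha_{j-1}=\beta_k\quad(1\leq j\leq k).
\end{equation}

\begin{lemma}\label{l:upper}
For all integers $k,t\geq1$ and $m\geq2$, there is a graph $G$ with a $t$-thick partition $\PP$ and no independent transversal such that $|\PP|\leq2m^k$ and $b(G,\PP)\leq\beta_kt+\lceil t/m\rceil$. If $m=t$, then $G$ can be taken to be a forest.
\end{lemma}

\begin{proof}
Use the construction with $a_j=\lceil\alpha_jt\rceil$. For $j\geq1$, \eqref{eq:orbit} gives
\[
(t-a_j)a_{j-1}\leq(t-a_j)(\alpha_{j-1}t+1)\leq\beta_kt^2+(t-a_j).
\]
By \eqref{eq:degree}, every block has $d(B)\leq\beta_kt^2+t\lceil t/m\rceil$.
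\end{proof}

\subsection{Nested obstructions}
The proof of Theorem~\ref{t:exact} used a single degree cutoff. We now use many cutoffs close to $t/2$. In the absence of an independent transversal, each cutoff yields a set of blocks violating the condition of Lemma~\ref{l:hall}. We show that these sets can be chosen to be nested, and then that they must grow quickly.

\begin{lemma}\label{l:chain}
Suppose that $\PP$ has no independent transversal, and let $U_0\subseteq\dots\subseteq U_k\subseteq V(G)$. Then there are sets $S_0\subseteq\dots\subseteq S_k\subseteq\PP$ such that $\eta(G[U_j\cap\bigcup S_j])<|S_j|$ for every $j$.
\end{lemma}

\begin{proof}
Call $S$ \emph{$j$-deficient} if $\eta(G[U_j\cap\bigcup S])<|S|$. For $S\subseteq\PP$, let $\ell(S)$ be the largest $\ell\in\{0,\dots,k+1\}$ for which there is a chain $S_0\subseteq\dots\subseteq S_{\ell-1}$ of subsets of $S$ with each $S_j$ being $j$-deficient. Clearly $\ell(S)\leq\ell(S')$ when $S\subseteq S'$.

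If the lemma fails, then $\ell(S)\leq k$ for all $S$. Moreover, $S$ is not $\ell(S)$-deficient, since otherwise it could be appended to its own chain. The graphs $H_S=G[U_{\ell(S)}\cap\bigcup S]$ thus satisfy the hypotheses of Lemma~\ref{l:hall}, a contradiction.
\end{proof}

Let $\eps>0$, and let $\PP$ be normalised with $b(G,\PP)\leq\beta t$, where $\beta=\frac14+\eps$. For $x>0$ and $\delta\geq0$, put $f_x(\delta)=x-\delta/2$ if $\delta\leq x$, and $f_x(\delta)=0$ otherwise. The \emph{score} of a block $B$ at $x$ is
\[
s_x(B)=\frac1t\sum_{v\in B}f_x\Big(\frac{\deg_Gv}t\Big)-x^2.
\]
Note that $s_x(B)\geq-x^2$. If $H$ is the subgraph of $G_S$ induced by the vertices with $\deg_Gv\leq xt$, then Lemma~\ref{l:hw} with $d=xt$ gives
\begin{equation}\label{eq:score}
x^2\eta(H)\geq\frac1{t^2}\sum_{v\in V(H)}\Big(xt-\frac{\deg_Gv}2\Big)=x^2|S|+\sum_{B\in S}s_x(B).
\end{equation}
A negative score at one cutoff forces a much larger positive score slightly further on. To state this, let $g(y)=\beta-y(1-y)=\eps+(y-\frac12)^2$.

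\begin{lemma}\label{l:step}
Let $R>0$ and $0<x<y$ satisfy
\begin{equation}\label{eq:step}
\Big(1+\frac2R\Big)\frac{g(y)}y\leq y-x\leq\frac y{2(R+1)}.
\end{equation}
Then $s_y(B)\geq-R\,s_x(B)$ for every block $B$.
\end{lemma}

\begin{proof}
The upper bound in \eqref{eq:step} implies $y\leq2x$. We claim that for all $\delta\geq0$,
\[
Rf_x(\delta)+f_y(\delta)\geq(Rx+y)\Big(1-\frac\delta y\Big).
\]
If $\delta\leq x$, the left side is $Rx+y-(R+1)\delta/2$, and the claim follows from $(Rx+y)/y\geq(R+1)/2$. If $x<\delta\leq y$, the left side is at least $y/2$, while the right side is at most $(R+1)(y-x)\leq y/2$. If $\delta>y$, the left side is zero and the right side is negative.

Average the claim over $\delta=(\deg_Gv)/t$ for $v\in B$. The mean of these values is at most $\beta$, so
\begin{align*}
R\,s_x(B)+s_y(B)&\geq(Rx+y)\Big(1-\frac\beta y\Big)-Rx^2-y^2\\
&=Rx\Big(y-x-\frac{g(y)}y\Big)-g(y)\geq\Big(\frac{2x}y-1\Big)g(y)\geq0.\qedhere
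\end{align*}
\end{proof}

\begin{lemma}\label{l:lower}
If $\PP$ is $t$-thick, $b(G,\PP)\leq(\frac14+\eps)t$ and there is no independent transversal, then
\[
\log|\PP|\geq\Big(\frac\pi2-o(1)\Big)\frac{\log(1/\eps)}{\sqrt\eps},
\]
where the $o(1)$ term depends only on $\eps$ and tends to $0$ with $\eps$.
\end{lemma}

\begin{proof}
Assume that $\PP$ is normalised. Fix $\gamma\in(0,1)$ and put
\[
R=\eps^{\gamma-1},\qquad\varphi=2(1+\gamma)\sqrt\eps,\qquad k=\lfloor(\pi-2\gamma)/\varphi\rfloor.
\]
For $0\leq j\leq k$, let $\theta_j=-\frac\pi2+\gamma+j\varphi$ and $x_j=\frac12+\sqrt\eps\tan\theta_j$. Since $|\theta_j|\leq\frac\pi2-\gamma$, the following estimates hold uniformly in $j$ as $\eps\to0$. We have $x_j=\frac12+o(1)$ and $g(x_j)=\eps\sec^2\theta_j=O(\eps)$. By the mean value theorem,
\[
x_j-x_{j-1}=(1+o(1))\sqrt\eps\,\varphi\sec^2\theta_j=(2+2\gamma+o(1))\,g(x_j).
\]
As $R\to\infty$ and $R\eps\to0$, condition \eqref{eq:step} holds for all pairs $(x,y)=(x_{j-1},x_j)$ once $\eps$ is small in terms of $\gamma$.

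Apply Lemma~\ref{l:chain} with $U_j=\{v:\deg_Gv\leq x_jt\}$. By \eqref{eq:score}, the resulting sets satisfy
\begin{equation}\label{eq:negative}
\sum_{B\in S_j}s_{x_j}(B)\leq-x_j^2.
\end{equation}
Let $M_j=\sum_{B\in S_j}\max\{0,-s_{x_j}(B)\}$. Then $M_0\geq x_0^2$ and $M_k\leq x_k^2|\PP|$. For $j\geq1$, we use \eqref{eq:negative}, the inclusion $S_{j-1}\subseteq S_j$ and Lemma~\ref{l:step} in turn to get
\[
M_j\geq\sum_{B\in S_j}\max\{0,s_{x_j}(B)\}\geq\sum_{B\in S_{j-1}}\max\{0,s_{x_j}(B)\}\geq R\,M_{j-1}.
\]
Hence $|\PP|\geq R^k(x_0/x_k)^2$, that is,
\[
\log|\PP|\geq\left(\frac{(\pi-2\gamma)(1-\gamma)}{2(1+\gamma)}-o(1)\right)\frac{\log(1/\eps)}{\sqrt\eps}.
\]
The lemma follows since $\gamma$ can be arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:blocks}]
For the upper bound, apply Lemma~\ref{l:upper} with $m=\lceil(\log n)^2\rceil$ and
\[
k=\left\lfloor\frac{\log(n/2)}{\log m}\right\rfloor=(1+o(1))\frac{\log n}{2\log\log n}.
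\]
There are at most $n$ blocks, so $\beta(n,t)\leq\beta_k+\frac1m+\frac1t$. Here
\[
\beta_k-\frac14=\frac14\tan^2\frac\pi{k+2}=(\pi^2+o(1))\left(\frac{\log\log n}{\log n}\right)^2,
\]
and $\frac1m$ is of smaller order.

For the lower bound, fix $0<a<\pi$ and let $\eps=(a\log\log n/\log n)^2$. The right-hand side in Lemma~\ref{l:lower} is then $(\frac\pi a+o(1))\log n$, which exceeds $\log n$ for large $n$. For such $n$ we have $\beta(n,t)>\frac14+\eps$ for every $t$.
\end{proof}

\subsection{Forests}
A forest has so few edges that its blocks can be sorted into grades, with each block sending few edges to its own or higher grades. We then run the counting argument of Rosenfeld~\cite{R20} and Wanless and Wood~\cite{WW22} with a different growth rate for each grade.

\begin{proof}[Proof of Theorem~\ref{t:forests}]
For large $t$, Lemma~\ref{l:upper} with $m=t$ gives an example with at most $2t^k$ blocks.

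For the lower bound, choose $1>r_0>\dots>r_{k-1}>0$ with $r_j+\beta/r_{j-1}<1$ for $1\leq j<k$. If $k=1$, take $r_0=\frac12$. If $k\geq2$, the sequence \eqref{eq:orbit} for $k-1$ satisfies $\alpha_j+\beta_{k-1}/\alpha_{j-1}=1$. As $\beta<\beta_{k-1}$, we can take $r_j=(1-2\tau)\alpha_j+\tau$ for a small $\tau>0$. Now fix $\gamma>0$ so small that
\begin{equation}\label{eq:rates}
r_0+\frac\gamma{r_{k-1}}\leq1\qquad\text{and}\qquad r_j+\frac\beta{r_{j-1}}+\frac\gamma{r_{k-1}}\leq1\quad(1\leq j<k).
\end{equation}
Let $\PP$ be a normalised partition of a forest $F$ with $b(F,\PP)\leq\beta t$ and $|\PP|<(\gamma t/2)^k$. We show that it has an independent transversal.

Put $\PP_0=\PP$, and let $\PP_{j+1}$ consist of the blocks of $\PP_j$ that send more than $\gamma t^2$ edges to other blocks of $\PP_j$. The blocks of $\PP_j$ span at most $t|\PP_j|$ edges, so $|\PP_{j+1}|\leq2|\PP_j|/(\gamma t)$. Thus $\PP_k=\emptyset$. For $B\in\PP_j\setminus\PP_{j+1}$, set $r(B)=r_j$. Such a block sends at most $\gamma t^2$ edges to $\PP_j$, and every block $A$ outside $\PP_j$ has $r(A)\geq r_{j-1}$. Writing $e(A,B)$ for the number of edges between $A$ and $B$, we deduce from \eqref{eq:rates} that
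\begin{equation}\label{eq:load}
\sum_{A\in\PP-B}\frac{e(A,B)}{r(A)}\leq(1-r(B))\,t^2.
\end{equation}

Let $T(S)$ count the independent transversals of $S\subseteq\PP$, with $T(\emptyset)=1$. We prove by induction on $|S|$ that $T(S)\geq r(B)\,t\,T(S-B)$ for all $B\in S$. There are $t\,T(S-B)$ ways to add a vertex of $B$ to an independent transversal of $S-B$. An outcome that is not independent consists of an edge between $B$ and some $A\in S-B$ together with an independent transversal of $S-B-A$. By the induction hypothesis and \eqref{eq:load},
\begin{align*}
T(S)&\geq t\,T(S-B)-\sum_{A\in S-B}e(A,B)\,T(S-B-A)\\
&\geq T(S-B)\Big(t-\sum_{A\in S-B}\frac{e(A,B)}{r(A)\,t}\Big)\geq r(B)\,t\,T(S-B).
\end{align*}
It follows that $T(\PP)>0$.
\end{proof}

\section{Excluding $4$-cycles}
\label{sec:codegree}

The factor $2$ in Theorem~\ref{t:haxell} reflects the fact that passing from $H$ to $H*e$ removes two neighbourhoods. To prove Theorem~\ref{t:codegree}, we put weights on the vertices and penalise neighbourhoods of large weight. If codegrees are small, the weight removed from $H$ is spread thinly over the other neighbourhoods, and most of it is recovered through their reduced penalties.

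\begin{proof}[Proof of Theorem~\ref{t:codegree}]
Take $C=64\mathrm e^8$ and put
\[
\mu=\frac{\mathrm e^8}\Delta,\qquad\lambda=\frac1{8c\mu},\qquad\sigma=\frac{\log\Delta}\lambda.
\]
The hypothesis on $t$ reads $t\geq(1+8\sigma)\Delta$. By Theorem~\ref{t:haxell} we may assume that $\sigma\leq\frac18$. Since $\log\Delta>\frac12$, we have $1/\lambda\leq2\sigma$ and $3\mu\leq\sigma$.

Let $\psi(s)=\lambda^{-1}\mathrm e^{\lambda(s-1)}$ and
\[
h(w)=\begin{cases}
w&\text{if }0\leq w\leq1/\Delta,\\
w-\frac18\big(w\log(\Delta w)-w+\frac1\Delta\big)&\text{if }w\geq1/\Delta.
\end{cases}
\]
The function $h$ is continuously differentiable, with $h'(w)=1-\frac18\log(\Delta w)$ for $w\geq1/\Delta$. In particular $h'\leq1$ and $h(w)\leq w$. Also $h(w)-wh'(w)\leq w/8$, and so
\begin{equation}\label{eq:h}
h(w)-\tfrac78wh'(w)\leq\tfrac14w.
\end{equation}
For a subgraph $H$ of $G$, define
\[
\Phi(H)=\max_{w\colon V(H)\to[0,\infty)}\Big(\sum_{v\in V(H)}h(w_v)-\sum_{z\in V(H)}\psi\big(w(N_H(z))\big)\Big),
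\]
where $w(A)=\sum_{v\in A}w_v$. The maximum exists because $\psi>0$ and $h(w)\to-\infty$ as $w\to\infty$. As $\psi$ is increasing, deleting an edge does not decrease $\Phi$. We verify the remaining hypothesis of Lemma~\ref{l:potential} with $\kappa=1+3\mu$.

Let $H$ be nonempty with no isolated vertices, and let $w$ attain the maximum. Neighbourhoods are now taken in $H$. Write $s_z=w(N(z))$ and $u_z=\psi'(s_z)>0$. The partial derivative at each positive weight vanishes, so
\begin{equation}\label{eq:stationary}
\sum_{z\in N(v)}u_z=h'(w_v)\leq1\qquad\text{whenever }w_v>0.
\end{equation}
Since $h'$ is negative beyond $\mu$, it follows that $w_v\leq\mu$ for all $v$. It also follows that $s_z\leq1$ for all $z$: if $s_z>0$, then $z$ has a neighbour of positive weight, and hence $\mathrm e^{\lambda(s_z-1)}=u_z\leq1$.

For an edge $e=xy$, let $W=N(x)\cup N(y)$ and $X_z=w(N(z)\cap W)$. Restricting $w$ to $H*e$ and using $\psi>0$, we obtain
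\begin{equation}\label{eq:loss}
\Phi(H)-\Phi(H*e)\leq\sum_{v\in W}h(w_v)-\sum_{z\neq x,y}\big(\psi(s_z)-\psi(s_z-X_z)\big).
\end{equation}

Suppose first that some vertex $y$ has at most three neighbours of positive weight. Then for any edge $xy$, the right-hand side of \eqref{eq:loss} is at most $w(W)\leq s_x+s_y\leq1+3\mu$, as required.

Otherwise every vertex has at least four neighbours of positive weight. By \eqref{eq:stationary}, each vertex of positive weight then has a neighbour $z$ with $w_z>0$ and $u_z\leq\frac14$. Applying this twice gives an edge $e=xy$ with $u_x,u_y\leq\frac14$. A vertex $z\neq x,y$ has at most $2c$ neighbours in $W$, so $\lambda X_z\leq2c\lambda\mu=\frac14$. From $1-\mathrm e^{-a}\geq a(1-a/2)$ for $a\geq0$, we get
\[
\psi(s_z)-\psi(s_z-X_z)=u_z\,\frac{1-\mathrm e^{-\lambda X_z}}\lambda\geq\frac78u_zX_z.
\]
Exchanging the order of summation and using \eqref{eq:stationary},
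\[
\sum_{z\neq x,y}u_zX_z=\sum_{v\in W}w_vh'(w_v)-u_xs_x-u_ys_y\geq\sum_{v\in W}w_vh'(w_v)-\frac12.
\]
Together with \eqref{eq:loss}, \eqref{eq:h} and $w(W)\leq s_x+s_y\leq2$, this yields
\[
\Phi(H)-\Phi(H*e)\leq\sum_{v\in W}\Big(h(w_v)-\frac78w_vh'(w_v)\Big)+\frac12\leq\frac{w(W)}4+\frac12\leq1.
\]

Lemma~\ref{l:potential} therefore gives $\Phi(H)\leq(1+\sigma)\eta(H)$ for every subgraph $H$ of $G$. On the other hand, the constant weight $(1-\sigma)/\Delta$ shows that
\[
\Phi(H)\geq|V(H)|\Big(\frac{1-\sigma}\Delta-\psi(1-\sigma)\Big)=\frac{|V(H)|}\Delta\Big(1-\sigma-\frac1\lambda\Big)\geq\frac{|V(H)|}\Delta(1-3\sigma).
\]
For $\sigma\leq\frac18$ we have $(1-3\sigma)(1+8\sigma)\geq1+\sigma$, and thus $\eta(H)\geq|V(H)|/t$. In particular $\eta(G_S)\geq|S|$ for every $S\subseteq\PP$, and Lemma~\ref{l:hall} completes the proof.
\end{proof}

\section{Conclusion}
\label{sec:concl}

We close with three directions in which exact answers are still missing.

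\subsection{Maximum degree and block average degree}
The characterisation in~\cite{HW24a} concerns the ratios $\Delta(G)/t$ and $b(G,\PP)/t$. An integer version would contain both Theorem~\ref{t:haxell} and Theorem~\ref{t:exact}.

\begin{problem}
Given $t$ and $\Delta>t/2$, what is the minimum of $b(G,\PP)$ over all graphs $G$ of maximum degree at most $\Delta$ and all $t$-thick partitions $\PP$ with no independent transversal?
\end{problem}

\subsection{Graphs without $4$-cycles}
Blocks of size $\Delta+1$ are not always enough in such graphs, since the union of three disjoint $7$-cycles has a partition into triples with no independent transversal~\cite{HW24b}. We do not know whether the logarithm in Theorem~\ref{t:codegree} is needed.

\begin{problem}
Do blocks of size $\Delta(G)+O(1)$ guarantee an independent transversal in every graph $G$ without $4$-cycles?
\end{problem}

\subsection{Hypergraphs}
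For $r$-uniform hypergraphs with blocks of size $t$, the threshold for the number of edges meeting a block is $\frac{(r-1)^{r-1}}{r^r}t^r+O_r(t^{r-1})$~\cite{WW22,GKTW23,SW26}. Theorem~\ref{t:exact} determines it for $r=2$. For $r\geq3$, it would be interesting to find the second-order term and the analogue of Theorem~\ref{t:blocks}.

\end{document}
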